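\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}.\ }%
  {\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newcommand{\remark}{\noindent{\bf Remark.\ }}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{A short proof of the total variation approximation\\
for quasi-stationary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour \& Pollett (2010) gave conditions under which an absorbing Markov
chain has a unique quasi-stationary distribution, lying close to the
equilibrium distribution of the chain restarted after each absorption.
Their proof uses Stein's method, a coupling estimate and a contraction
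argument. In this paper, we deduce their theorem from one application of the
strong Markov property to the Green matrix, a geometric series and the
intermediate value theorem. One of their two conditions turns out to be
unnecessary, and the error bound is improved.
\end{abstract}

{\it Running head:} A short proof of the return approximation

\section{Introduction}

A population whose size~$X(t)$ evolves as a birth and death process, with
mortality rising as it becomes crowded, is certain to die out. If its
habitat is large, however, extinction is very slow to come, and what is
observed in the meantime looks like an equilibrium. Following Yaglom~(1947)
and Darroch \& Seneta~(1965), this is described by a quasi-stationary
distribution, a law~$m$ on the set~$C$ of living states such that
\begin{equation}\label{qsd}
  \pr_m[X(t)=j \mid X(t)\in C] \ =\ m(j), \qquad j\in C,\ t\ge0.
\end{equation}
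When~$C$ is infinite, neither existence nor uniqueness is guaranteed (Seneta
\& Vere-Jones~1966). An alternative, going back to Bartlett~(1960) and
Ewens~(1963), is to revive the population at each extinction, in a state
drawn from some law~$\mu$, and to use the stationary distribution~$\pi^\mu$
of this returned process. Ferrari {\it et al.}~(1995) studied
quasi-stationary distributions as the fixed points of $\mu\mapsto\pi^\mu$.

Barbour \& Pollett~(2010), referred to below as [BP], showed that the two
descriptions often nearly agree. They assume that, from any starting point, a
certain state~$s$ is hit before extinction with probability at least~$p$,
and that one of these two events occurs within mean time~$T$. With~$U$ an
explicit bound for the rate of extinction, their Theorem~2.1 states that, if
$2UT/p<1$, then $m$ exists, is unique, and is within total variation
distance $2UT/p$ of every~$\pi^\mu$. To prove it, they bound the first two
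moments of hitting times of the returned process, and use a coupling
inequality and a theorem of Pitman to construct a solution of its Stein
equation. Estimates for this solution then show that $\mu\mapsto\pi^\mu$ is a
contraction. The sequel (Barbour \& Pollett~2012) builds on the same
estimate. Other criteria for existence and uniqueness are given by
Mart\'{\i}nez {\it et al.}~(2014), Champagnat \& Villemonais~(2016) and
Ben-Ari \& Jiang~(2024), but we know of no other proof of the theorem of~[BP].

In this paper, we give a proof that needs none of these steps. Cutting the
path at its first jump into $\{s,0\}$ splits the Green matrix of~$X$ into a
matrix of rank one and a remainder whose row sums are at most~$T$. The
rank one part is a component common to all the~$\pi^\mu$, and this gives the
error bound at once. The remainder can be removed by summing a geometric
series, after which~\eqref{qsd} becomes one monotone equation in one real
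unknown. The constant~$p$ never appears, and $2UT/p$ is replaced by~$UT$ in
both hypothesis and conclusion.

The devices that we use are well known. The expression for~$\pi^\mu$ in terms
of the Green matrix is the ratio of means of Darroch \& Seneta~(1965); see
also Ferrari {\it et al.}~(1995) and Bena\"{\i}m {\it et al.}~(2018). Reducing
an eigenvalue problem to a scalar equation by removing a part of rank one is
standard in the Perron--Frobenius theory of positive kernels: see
Nummelin~(1984), Sagitov~(2017), Glynn \& Desai~(2018) and Chino
{\it et al.}~(2026). Regeneration at a fixed state is used to bound
truncation errors by Glynn \& Zheng~(2025). Our contribution is to apply the
splitting to the Green matrix, where the single inequality $UT<1$ makes the
series converge, locates the root and bounds the error.

The main result, Theorem~\ref{main}, is proved in Section~\ref{general}. We
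also recover there, as Theorem~\ref{longtime}, the second theorem of~[BP],
which concerns the law of~$X(t)$ at a fixed time. Section~\ref{bd} uses
birth and death processes to show what is gained by dispensing with~$p$.

\section{The general approximation}\label{general}

We work in the setting of~[BP]. The process~$X$ is a non-explosive Markov
chain in continuous time on $C\cup\{0\}$, where $C$ is a countable,
irreducible, transient class and $0$ is absorbing. Its transition rates are
$q_{ij}$, and $q_i:=\sum_{j\ne i}q_{ij}<\infty$. For a probability
distribution~$\mu$ on~$C$, the returned process~$X^\mu$ is obtained by
replacing each jump to~$0$ by a jump to an independent state with law~$\mu$.
We write $\tau_A$ for the time of the first {\em jump\/} of~$X$ that lands
in~$A$, so that $\tau_A>0$ even if $X(0)\in A$. Our only structural
assumption is the following.

\medskip
\noindent{\bf Condition A$_0$}.\ {\sl For some $s\in C$ and $T<\infty$, the
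time $\tau:=\tau_{\{s,0\}}$ satisfies $\E_k\tau\le T$ for all $k\in C$.}
\medskip

\noindent Set
\[
  r(k) \ :=\ \pr_k[X(\tau)=s], \qquad
  U \ :=\ \sum_{j\in C}\frac{q_{j0}}{q_j\,\E_j\tau_{\{j,0\}}}\,.
\]
Condition~A of~[BP] consists of Condition~A$_0$ together with the requirement
that $r(k)\ge p>0$ for all $k\in C$.

\begin{theorem}\label{main}
If Condition~A$_0$ holds and $UT<1$, then $X$ has exactly one
quasi-stationary distribution~$m$, and every probability distribution~$\mu$
on~$C$ satisfies
\[
   \dtv(m,\pi^\mu) \ \le\ UT .
\]
\end{theorem}

\remark Since $p\le1$, we have $UT\le 2UT/p$. Hence Theorem~\ref{main}
contains Theorem~2.1 of~[BP].

\medskip
To prepare for the proof, we regard measures on~$C$ as row vectors, writing
$|\nu|$ for the total mass of~$\nu$ and $\nu(f):=\sum_k\nu(k)f(k)$. For
$k,j\in C$, let $P_t(k,j):=\pr_k[X(t)=j]$, and define
\[
  G(k,j) \ :=\ \int_0^\infty P_t(k,j)\,dt, \qquad
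  H(k,j) \ :=\ \E_k\int_0^\tau I[X(t)=j]\,dt, \qquad g\ :=\ G(s,\cdot).
\]
The strong Markov property at~$\tau$ and Condition~A$_0$ give, for any finite
measure~$\nu\ge0$,
\begin{equation}\label{split}
   \nu G \ =\ \nu H+\nu(r)\,g, \qquad |\nu H|\ \le\ T|\nu| .
\end{equation}
This is the identity on which the proof rests. We need only two elementary
facts besides. The first bounds the mean lifetime $|\mu G|=\E_\mu\tau_{\{0\}}$,
and is a form of the renewal inequality~(2.4) of~[BP].

\begin{lemma}\label{life}
Under Condition~A$_0$, we have $1/U\le|\mu G|<\infty$ for every probability
distribution~$\mu$ on~$C$.
\end{lemma}

\begin{proof}
Under~$\pr_\mu$, the mean number of visits to~$j$ is $q_j\,\mu G(j)$. Each
visit begins an interval, lasting until the next jump into $\{j,0\}$, of
mean length $\E_j\tau_{\{j,0\}}$. These intervals are disjoint, and lie within
the lifetime of~$X$, filling it if $X(0)=j$. Hence
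\begin{equation}\label{visits}
   q_j\,\mu G(j)\,\E_j\tau_{\{j,0\}} \ \le\ |\mu G|,
   \qquad\text{with equality if } \mu=\delta_j .
\end{equation}
In particular, $|g|\le q_s\,g(s)\,T$, which is finite because $s$ is transient,
and so $|\mu G|\le T+|g|<\infty$ by~\eqref{split}. Thus $X$ almost surely makes
exactly one jump to~$0$, and~\eqref{visits} gives
$1=\sum_j\mu G(j)\,q_{j0}\le U|\mu G|$.
\end{proof}

The second is the usual description of $\pi^\mu$ and~$m$ in terms of~$G$.

\begin{lemma}\label{green}
Under Condition~A$_0$, the process~$X^\mu$ has the unique stationary
distribution $\pi^\mu=\mu G/|\mu G|$. A probability distribution~$m$ on~$C$ is
quasi-stationary if and only if $m=\lambda\,mG$ for some $\lambda>0$. In that
case, $m=\pi^m$, $\lambda\le U$ and $mP_t=e^{-\lambda t}m$.
\end{lemma}

\begin{proof}
Started from~$\mu$, the irreducible chain~$X^\mu$ runs through independent
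copies of the life of~$X$. By the strong law of large numbers, the limiting
proportion of time that it spends in~$j$ is $\mu G(j)/|\mu G|$. By the ergodic
theorem for Markov chains, these proportions form its stationary distribution.

If~\eqref{qsd} holds, each $mP_t$ is a multiple of~$m$, and hence so is~$mG$.
Conversely, $m=\lambda\,mG$ implies that
$mP_t=\lambda\int_t^\infty mP_u\,du$ for all~$t$, so that
$mP_t=e^{-\lambda t}m$ and~\eqref{qsd} holds. Finally, $\lambda=1/|mG|$, which
is at most~$U$ by Lemma~\ref{life}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le\lambda\le U$, define
\[
   v_\lambda \ :=\ \sum_{n\ge0}\lambda^n gH^n, \qquad
   \phi(\lambda) \ :=\ \lambda\,v_\lambda(r).
\]
Since $|gH^n|\le|g|T^n$ and $UT<1$, the measure~$v_\lambda$ is finite,
and~$\phi$ is a power series with non-negative coefficients, continuous on
$[0,U]$. From~\eqref{split}, and because $\lambda v_\lambda H=v_\lambda-g$,
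\begin{equation}\label{key}
   \lambda\,v_\lambda G \ =\ v_\lambda+\{\phi(\lambda)-1\}\,g .
\end{equation}

{\it Existence.} By Lemma~\ref{life}, $U|v_UG|\ge|v_U|$, so that
\eqref{key} gives $\phi(U)\ge1$. As $\phi(0)=0$, the function~$\phi$ is
strictly increasing, and equals~$1$ at exactly one point
$\lambda_*\in(0,U]$. By~\eqref{key} and Lemma~\ref{green},
$v_{\lambda_*}/|v_{\lambda_*}|$ is quasi-stationary.

{\it Uniqueness.} If $m$ is quasi-stationary, then $m=\lambda\,mG$ with
$\lambda\le U$. By~\eqref{split}, this reads $m=cg+\lambda\,mH$, where
$c:=\lambda\,m(r)$. Iterating, and using $|\lambda^n mH^n|\le(UT)^n\to0$, we
obtain $m=cv_\lambda$. Hence $c>0$ and $c=c\,\phi(\lambda)$, so that
$\lambda=\lambda_*$ and $m=v_{\lambda_*}/|v_{\lambda_*}|$.

{\it Approximation.} Divide~\eqref{split}, with $\nu=\mu$, by~$|\mu G|$. This
expresses~$\pi^\mu$ as the sum of a multiple of~$g$ and a non-negative
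measure of mass $|\mu H|/|\mu G|\le UT$. Therefore
\[
    \pi^\mu \ \ge\ (1-UT)\,g/|g| \qquad\text{for every }\mu .
\]
Thus $\pi^\mu$ and $m=\pi^m$ have a common part of mass $1-UT$, and
$\dtv(m,\pi^\mu)\le UT$.
\end{proof}

\remark The contraction property found in~[BP], though not needed above, also
follows from~\eqref{split}. Suppose that $r(k)\ge p>0$ for all~$k$. Given
probability distributions $\mu,\nu$ and a set $A\subset C$, let
$a:=\pi^\nu(A)$ and $f:=1_A-a$, so that $\nu Gf=0$. Now $Gf=Hf+g(f)\,r$, and
$Hf$ takes values in $[-aT,(1-a)T]$. Integrating with respect to~$\nu$ shows
that $|g(f)|\le T/p$, so that the oscillation of~$Gf$ is at most
$T+(1-p)T/p=T/p$. Since $\pi^\mu(A)-\pi^\nu(A)=(\mu-\nu)Gf/|\mu G|$, it
follows that
\[
   \dtv(\pi^\mu,\pi^\nu) \ \le\ (UT/p)\,\dtv(\mu,\nu).
\]

\medskip
It remains to compare~$m$ with the law $\law_s(X(t))$ of~$X(t)$ when $X(0)=s$.
Here we keep the idea of~[BP], that the exponential holding times at~$s$ smooth
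out the time at which $s$ is first reached. However, we can work with~$X$
itself instead of a returned process, and Chebyshev's inequality suffices
for the tail estimate.

\begin{theorem}\label{longtime}
Under the conditions of Theorem~\ref{main}, for all $t>0$,
\[
   \dtv(\law_s(X(t)),m) \ \le\ Ut+3q_sT\sqrt{T/t}\,.
\]
\end{theorem}

\remark Theorem~2.5 of~[BP] has the bound
$Ut+Kq_s(T/p)^{3/2}t^{-1/2}+(2/e)^{pt/16T}$, for some constant~$K$. It
therefore follows from Theorem~\ref{longtime}, with $K=3$.

\medskip
\begin{proof}
Since $q_sT\ge q_s\E_s\tau\ge1$, we may assume that $t\ge9T$. Then
$n:=\lfloor t/2T\rfloor-1$ satisfies $n\ge3$ and $n\ge t/4T$. Let $S_0:=0$, and
let $S_1,S_2,\ldots$ be the successive times of jumps into $\{s,0\}$, with
$S_{i+1}:=S_i$ if $X(S_i)=0$. By the Markov property,
\[
   \E_k(\tau^2) \ =\ 2\,\E_k\int_0^\tau(\tau-u)\,du
   \ =\ 2\sum_{j\in C}H(k,j)\,\E_j\tau \ \le\ 2T^2 .
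\]
So, given the past, each increment $S_{i+1}-S_i$ has mean at most~$T$ and
variance at most~$2T^2$. Hence $S_{n+1}$ is at most $(n+1)T\le t/2$ plus a sum
of martingale differences, whose variance is at most $2(n+1)T^2\le tT$.
Chebyshev's inequality gives
\begin{equation}\label{tail}
   \pr_m[S_{n+1}>t] \ \le\ 4T/t \ \le\ 2q_sT\sqrt{T/t}\,.
\end{equation}

Let $R$ be the time of the $n$-th return to~$s$ of a chain started in~$s$,
with $R=\infty$ if there is none. Generate the holding times at~$s$ from a
separate exponential sequence. Then $R$ is the sum of the first~$n$ of them
and of an independent random variable with values in $[0,\infty]$. The sum of
these $n$ holding times has a unimodal gamma density~$\gamma$, and Stirling's
inequality gives
\[
   \max\gamma \ \le\ \frac{q_s}{\sqrt{2\pi(n-1)}}
   \ \le\ \frac{q_s}{\sqrt{4n}} \ \le\ q_s\sqrt{T/t}\,.
\]
Hence, for $u\ge0$,
\begin{equation}\label{shift}
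  \dtv(\law(u+R),\law(R)) \ \le\ \tfrac12\int|\gamma(x-u)-\gamma(x)|\,dx
   \ \le\ u\max\gamma \ \le\ uq_s\sqrt{T/t}\,.
\end{equation}

Now fix $A\subset C$, and set $\psi(u):=\pr_s[X(t-u)\in A]$ for $u\le t$ and
$\psi(u):=0$ for $t<u\le\infty$. The strong Markov property gives
$\E\psi(R)\le\pr_s[X(t)\in A]$. On the other hand, if $X(t)\in A$ and
$S_{n+1}\le t$, then $X$ is in~$s$ at each of the times $S_1,\ldots,S_{n+1}$.
Thus, taking $R$ independent of~$S_1$, and using~\eqref{shift} and
$\E_mS_1\le T$,
\[
  \pr_m[X(t)\in A,\,S_{n+1}\le t] \ \le\ \E_m\psi(S_1+R)
   \ \le\ \pr_s[X(t)\in A]+q_sT\sqrt{T/t}\,.
\]
By Lemma~\ref{green}, $\pr_m[X(t)\in A]=e^{-\lambda_*t}m(A)\ge m(A)-Ut$.
Together with~\eqref{tail}, this gives
\[
   m(A)-\pr_s[X(t)\in A] \ \le\ Ut+3q_sT\sqrt{T/t}\,.
\]
Because $m$ is concentrated on~$C$, the supremum of the left hand side over
$A\subset C$ is the total variation distance.
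\end{proof}

\section{Birth and death processes}\label{bd}

Let $X$ be a birth and death process on $\{0,1,\ldots,N\}$, absorbed at~$0$,
with positive birth rates~$b_j$, $1\le j<N$, and death rates~$d_j$,
$1\le j\le N$. As in~[BP], put
\[
   \alpha_1:=1,\qquad \alpha_j:=\frac{b_1\cdots b_{j-1}}{d_2\cdots d_j},\qquad
   \alpha_+:=\sum_{j=1}^N\alpha_j .
\]
Detailed balance gives $\pi^{\delta_1}(j)=\alpha_j/\alpha_+$, and the case of
equality in~\eqref{visits} then shows that
$U=d_1\pi^{\delta_1}(1)=d_1/\alpha_+$. So Theorem~\ref{main} yields
\[
   \dtv(m,\pi^{\delta_1}) \ \le\ d_1T/\alpha_+ .
\]

For the logistic and epidemic models treated in~[BP], $p$ is bounded away
from zero, and only a constant factor is gained. The difference is greater
if small populations tend to decline. Take $N=5n+1$, with $d_j=1$ for all~$j$,
$b_j=1/2$ for $j\le2n$, and $b_j=2$ for $2n<j<N$. Then
$2^n\le\alpha_+\le2^{n+2}$. The function $|j-2n-1|$ takes values in $[0,3n]$,
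and has drift at least~$1/2$ at every $j\in\{1,\ldots,N-1\}$. With $s=N$,
optional stopping thus gives $\E_k\tau\le6n$ for $k<N$, and we can take
$T=6n+1$. Hence
\[
   \dtv(m,\pi^\mu) \ \le\ (6n+1)2^{-n}
\]
for every~$\mu$ and all $n\ge5$.

In contrast, no choice of~$s$ makes $2UT/p<1$ for such~$n$. If $s>2n$, the
gambler's ruin formula gives $p\le r(1)\le2^{-2n}$, while $T\ge1/q_s\ge1/3$.
If $s\le2n$, then $T$ is at least the mean passage time from $2n+1$ to~$2n$,
which is $\sum_{j>2n}\alpha_j/\alpha_{2n+1}\ge2^{3n}$ (Anderson~1991,
Chapter~8). In either case, $2UT/p\ge2^{n-1}/3$.

\begin{thebibliography}{99}

\bibitem{And} {\sc W. J. Anderson} (1991) {\it Continuous-time Markov chains:
an applications-oriented approach.} Springer, New York.

\bibitem{BP1} {\sc A. D. Barbour \& P. K. Pollett} (2010) Total variation
approximation for quasi-stationary distributions. {\it J. Appl. Probab.}
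{\bf 47}, 934--946. Numbering follows arXiv:1004.2252, entitled Total
variation approximation for quasi-equilibrium distributions.

\bibitem{BP2} {\sc A. D. Barbour \& P. K. Pollett} (2012) Total variation
approximation for quasi-equilibrium distributions, II. {\it Stoch. Proc.
Appl.} {\bf 122}, 3740--3756.

\bibitem{Bar} {\sc M. S. Bartlett} (1960) {\it Stochastic population models in
ecology and epidemiology.} Methuen, London.

\bibitem{BCP} {\sc M. Bena\"{\i}m, B. Cloez \& F. Panloup} (2018) Stochastic
approximation of quasi-stationary distributions on compact spaces and
applications. {\it Ann. Appl. Probab.} {\bf 28}, 2370--2416.

\bibitem{BJ} {\sc I. Ben-Ari \& N. Jiang} (2024) Representation and
characterization of quasistationary distributions for Markov chains.
arXiv:2402.11154.

\bibitem{CV} {\sc N. Champagnat \& D. Villemonais} (2016) Exponential
convergence to quasi-stationary distribution and $Q$-process. {\it Probab.
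Theory Rel. Fields} {\bf 164}, 243--283.

\bibitem{CKO} {\sc Y. Chino, K. Kinjo \& R. Oizumi} (2026) An explicit
representation of the dominant eigenstructure for positive operators on
Banach lattices. arXiv:2602.11723.

\bibitem{DS} {\sc J. N. Darroch \& E. Seneta} (1965) On quasi-stationary
distributions in absorbing discrete-time finite Markov chains. {\it J. Appl.
Probab.} {\bf 2}, 88--100.

\bibitem{Ew} {\sc W. J. Ewens} (1963) The diffusion equation and a
pseudo-distribution in genetics. {\it J. Roy. Statist. Soc. B} {\bf 25},
405--412.

\bibitem{FKMP} {\sc P. A. Ferrari, H. Kesten, S. Mart\'{\i}nez \& P. Picco}
(1995) Existence of quasi-stationary distributions. A renewal dynamical
approach. {\it Ann. Probab.} {\bf 23}, 501--521.

\bibitem{GD} {\sc P. W. Glynn \& P. Y. Desai} (2018) A probabilistic proof of
the Perron--Frobenius theorem. arXiv:1808.04964.

\bibitem{GZ} {\sc P. W. Glynn \& Z. Zheng} (2025) A regeneration-based a
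posteriori error bound for a Markov chain stationary distribution truncation
algorithm. arXiv:2505.03157.

\bibitem{MSV} {\sc S. Mart\'{\i}nez, J. San Mart\'{\i}n \& D. Villemonais}
(2014) Existence and uniqueness of a quasistationary distribution for Markov
processes with fast return from infinity. {\it J. Appl. Probab.} {\bf 51},
756--768.

\bibitem{Num} {\sc E. Nummelin} (1984) {\it General irreducible Markov chains
and non-negative operators.} Cambridge University Press.

\bibitem{Sag} {\sc S. Sagitov} (2017) Perron--Frobenius theory for kernels and
Crump--Mode--Jagers processes with macro-individuals. arXiv:1708.02636.

\bibitem{SVJ} {\sc E. Seneta \& D. Vere-Jones} (1966) On quasi-stationary
distributions in discrete-time Markov chains with a denumerable infinity of
states. {\it J. Appl. Probab.} {\bf 3}, 403--434.

\bibitem{Yag} {\sc A. M. Yaglom} (1947) Certain limit theorems of the theory of
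branching random processes. {\it Dokl. Akad. Nauk SSSR} {\bf 56}, 795--798.

\end{thebibliography}

\end{document}
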